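\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Final time data and arbitrary initial values]
{Lipschitz stability in an inverse parabolic problem with final time data
for arbitrary nonzero initial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the determination of the zeroth-order coefficient of a parabolic
equation from the final state $u(T,\cdot)$ and lateral data on an arbitrary
subboundary. Imanuvilov and Yamamoto proved Lipschitz stability for strictly
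positive initial values under the Neumann condition. For smooth coefficients, we
prove Lipschitz stability for every nonzero initial value, under the Neumann or
the Dirichlet condition, at all times $T$ outside a set of Hausdorff dimension
zero. The additional loss of derivatives equals the largest vanishing order of
$u(T,\cdot)$, and is optimal. The exceptional times cannot be removed: in
dimension at least three, we give an example where no H\"older estimate holds,
whatever loss of derivatives is allowed. If the final state has only simple
zeros, we obtain a uniform estimate for bounded measurable coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Om\subset\R^n$ be a bounded domain of class $C^2$ with outward unit normal
$\nu$, and let
$$
Av=\sum_{j,k=1}^n\pa_j(a_{jk}(x)\pa_kv)-\sum_{j=1}^n\beta_j(x)\pa_jv,
\qquad \pa_{\nu_A}v=\sum_{j,k=1}^na_{jk}\nu_j\pa_kv .
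$$
Here $a_{jk}=a_{kj}\in C^{2+\kappa}(\Omb)$ and $\beta_j\in C^{\kappa}(\Omb)$ with
$0<\kappa<1$, and $(a_{jk})$ is positive definite on $\Omb$. Coefficients and
initial values are real. We fix one of the boundary operators
$\B v=\pa_{\nu_A}v$ and $\B v=v$. For $p\in L^\infty(\Om)$ and $a\in L^2(\Om)$,
let $u_{p,a}$ be the solution to
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\pa_tu=Au-p(x)u &\mbox{in $(0,\infty)\times\Om$},\\
\B u=0&\mbox{on $(0,\infty)\times\pa\Om$},\\
u(0,\cdot)=a&\mbox{in $\Om$}.
\end{array}\right.
\end{equation}
We write $u(t)=u(t,\cdot)$. Let $T>0$, let $\Gamma\subset\pa\Om$ be any nonempty
relatively open set, and let $I$ be any nonempty open interval with
$\overline I\subset(0,T]$.

\step{Inverse coefficient problem.}
{\it Determine $p$ from $u_{p,a}(T)$ and the Cauchy data of $u_{p,a}$ on
$I\times\Gamma$, without knowing $a$.}

\medskip
We measure the lateral data by
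$$
\D(z)=\|z\|_{H^1(I\times\Gamma)}+\|\pa_{\nu_A}z\|_{L^2(I\times\Gamma)}.
$$
One of the two terms vanishes when $\B z=0$.

The closest earlier results are the following. They rest on the method of
Bukhgeim and Klibanov \cite{BK}.
\begin{itemize}
\item If the lateral observation continues after the time of the spatial data,
Lipschitz stability is due to Imanuvilov and Yamamoto \cite{IY1}.
\item For the problem above, the same authors \cite[Theorem 1]{IY2} proved
\begin{equation}\label{IY}
\|p-q\|_{H^\gamma(\Om)}\le C\big(\|z(T)\|_{H^{2+\gamma}(\Om)}+\D(z)\big),
\quad z=u_{p,a}-u_{q,b}.
\end{equation}
They assume the Neumann condition, bounds on $p,q$ in $C^{\gamma_1}(\Omb)$ and on
$a,b$ in $C^{2+\gamma_2}(\Omb)$, $0<\gamma<\min\{\gamma_1,\gamma_2\}<1$, and
$a,b\ge\delta_0>0$.
\item Klibanov \cite{K} obtained H\"older and Lipschitz estimates from data at
both $t=0$ and $t=T$. Cristofol and Kawano \cite{CK} study the problem in which
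the lateral data are replaced by the values of $p$ in a subdomain.
\end{itemize}
In all these works, the factor multiplying $p-q$ in the equation for $z$ must
stay away from zero at the time of the spatial data. This excludes final states
that change sign. As noted in \cite{IY2}, it also obstructs the treatment of the
Dirichlet condition.

Our main result requires only $b\ne0$, which is clearly necessary. When
$u_{q,b}(T)$ is smooth, let $m(T)$ be its largest vanishing order on $\Omb$, that
is, the least integer $m\ge0$ such that
$$
\sum_{|\alpha|\le m}|\pa_x^\alpha u_{q,b}(T,x)|>0\quad\mbox{for all $x\in\Omb$}.
$$

\begin{theorem}\label{T1}
Let $\pa\Om$ be of class $C^\infty$, let $a_{jk},\beta_j,q\in C^\infty(\Omb)$, and
let $b\in L^2(\Om)\setminus\{0\}$. Then $m(T)$ is finite for every $T>0$, and
there is a set $\mathcal E=\mathcal E(q,b)\subset\{T>0;\ m(T)\ge2\}$ of Hausdorff
dimension zero with the following property.

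Let $T\in(0,\infty)\setminus\mathcal E$ and $m=m(T)$. For any $\Gamma$, $I$,
$\gamma\in(0,1)$ and $M>0$, there is a constant $C>0$ such that
\begin{equation}\label{main}
\|p-q\|_{C^\gamma(\Omb)}\le
C\big(\|(u_{p,a}-u_{q,b})(T)\|_{C^{m+2+\gamma}(\Omb)}+\D(u_{p,a}-u_{q,b})\big)
\end{equation}
for all $a\in L^2(\Om)$ and all $p$ with $\|p\|_{C^{m+\gamma}(\Omb)}\le M$.
\end{theorem}

No bound is imposed on $a$, and $p$ need not be close to $q$. Zeros of high order
cannot in general be avoided by choosing $T$. For instance, if $b$ is an
eigenfunction of $A-q$, its zeros persist for all time.

The constant in \eqref{main} depends on $(q,b)$. If the zeros are simple, it can
be taken uniform, and no additional smoothness is needed.

\begin{theorem}\label{T2}
Let $m\in\{0,1\}$, $0\le\gamma\le1-m$ and $T,M,\delta>0$. There is a constant
$C>0$ such that $z=u_{p,a}-u_{q,b}$ satisfies
\begin{equation}\label{unif}
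\|p-q\|_{H^\gamma(\Om)}\le
C\big(\|z(T)\|_{L^2(\Om)}+\|(A-p)z(T)\|_{H^{m+\gamma}(\Om)}+\D(z)\big)
\end{equation}
whenever $a,b\in L^2(\Om)$, the norms $\|p\|_{L^\infty}$, $\|q\|_{L^\infty}$,
$\|b\|_{L^1}$ are at most $M$, and
\begin{equation}\label{simple}
\sum_{|\alpha|\le m}|\pa_x^\alpha u_{q,b}(T,\cdot)|\ge\delta\quad\mbox{on $\Omb$}.
\end{equation}
If $b\ge b_0$ for a fixed nonnegative $b_0\in L^2(\Om)\setminus\{0\}$, then
\eqref{simple} holds with $\delta$ independent of $q$ and $b$, where $m=0$ for the
Neumann condition and $m=1$ for the Dirichlet condition.
\end{theorem}

The case $m=0$, combined with the bound
$\|(A-p)v\|_{H^\gamma}\le C\|v\|_{H^{2+\gamma}}$ used in \cite{IY2}, gives
\eqref{IY}. It also gives the endpoint $\gamma=0$ for merely bounded $p$ and $q$.

One would like Theorem \ref{T1} to hold for every $T$, perhaps with a larger loss
of derivatives. Our last result shows that this is false, and that the loss in
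\eqref{main} is optimal. In (i) and (ii) we take $M>\|q\|_{C^{m+\gamma}(\Omb)}$.

\begin{theorem}\label{T3}
Let $T>0$.

{\rm(i)} Let $q,b$ be as in Theorem \ref{T1} and $0<\gamma'<\gamma$. Then
\eqref{main} is false with $C^{m+2+\gamma'}$ in place of $C^{m+2+\gamma}$, even
for $a=b$.

{\rm(ii)} Let $n\ge2$, $\pa\Om\in C^\infty$, $A=\Delta$, $\B=\pa_\nu$ and $q=0$.
There is $b\ne0$ with $m(T)=2$ for which \eqref{main} is false, even for $a=b$.

{\rm(iii)} Let $n\ge3$ and $\B=\pa_{\nu_A}$. There exist a ball $\Om$, an operator
$A$ with smooth coefficients, and $(p_j,a_j)\to(q,b)$ in $C^\infty(\Omb)^2$ such
that $m(T)\le2$, $p_j\ne q$, and $z_j=u_{p_j,a_j}-u_{q,b}$ satisfies, for every
$N\in\N$,
$$
\|z_j(T)\|_{C^N(\Omb)}+\|z_j\|_{H^1((0,T)\times\pa\Om)}
=O\big(\|p_j-q\|_{L^2(\Om)}^N\big)\quad\mbox{as $j\to\infty$}.
$$
\end{theorem}

We use several known ideas. The combination of time analyticity with a
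compactness-uniqueness argument comes from \cite{IY2}. The passage to an elliptic
equation is classical \cite{Li}. It was combined with the method of \cite{BK} in
\cite{IY3}, where uniqueness is proved in the region that can be reached from
$\Gamma$ without crossing zeros of the spatial data. We estimate the size of
$\mathcal E$ by Yomdin's method for Sard's theorem \cite{Yo}. Our H\"older estimate
follows Simon's scaling method \cite{Si}. Division by harmonic polynomials,
blow-ups and Liouville theorems were used for ratios of solutions to one elliptic
equation in \cite{LM,TTV,V}.

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4.
Section 5 collects some remarks and open questions.

\section{Proof of Theorem \ref{T1}}

Let $L_p=A-p$ with the boundary condition $\B v=0$. The functions
$z=u_{p,a}-u_{q,b}$, $f=q-p$ and $R=u_{q,b}$ satisfy
\begin{equation}\label{lin}
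\pa_tz=L_pz+f(x)R(t,x)\quad\mbox{for $t>0$}.
\end{equation}
We treat \eqref{lin} as a linear equation for $(z,f)$, without using $f=q-p$.
Shrinking $I$ strengthens Theorems \ref{T1} and \ref{T2}, so in Sections 2 and 3
we assume $I=(t_1,t_3)$ with $0<t_1<t_3<T$. Let $t_2$ be the midpoint of $I$.

The proof has six steps. The first two use only the regularity stated at the
beginning of Section 1, and they are also needed for Theorem \ref{T2}. The main
points of the others are:

(a) outside $\mathcal E$, every blow-up limit of $u_{q,b}(T)$ is a harmonic
polynomial;

(b) this implies the estimate \eqref{schauder} of $\|f\|_{C^\gamma}$ by the data
and $\|f\|_{L^\infty}$.

\step{First Step: an a priori estimate.}
We recall two standard facts. Their constants are uniform for
$\|p\|_{L^\infty}\le M$.

First, $L_p$ generates an analytic semigroup in $L^r(\Om)$, $1<r<\infty$, with
domain $\{v\in W^{2,r}(\Om);\ \B v=0\}$ \cite[Chapter 3]{Lu}. Its kernel is
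nonnegative and, on bounded time intervals, at most
$Ct^{-n/2}e^{-|x-y|^2/(Ct)}$ \cite{Da}. Set
$\Sigma_\tau=\{t\in\mathbb C;\ t\ne\tau,\ |\arg(t-\tau)|<\theta_0\}$ with a small
fixed $\theta_0>0$. It follows that $u_{q,b}$ is holomorphic in $\Sigma_0$ with
values in $C^{3/2}(\Omb)$, and is bounded by $C\|b\|_{L^1}$ on each compact subset.

Second, every solution of $\pa_tv=L_pv$ for $t>t_1/2$ satisfies the observability
inequality
\begin{equation}\label{obs}
\|v(t_2)\|_{L^2(\Om)}\le C\D(v).
\end{equation}
This follows from the global parabolic Carleman estimate on $(t_1,t_2)\times\Om$
and the energy estimate; see \cite{FI}, \cite[Lemma 2.2]{IY2} and \cite{IY1,Ya}.

\begin{lemma}\label{apriori}
Let $\|p\|_{L^\infty},\|q\|_{L^\infty},\|b\|_{L^1}\le M$, $R=u_{q,b}$ and
$f\in L^2(\Om)$. Every solution $z\in C((0,\infty);L^2(\Om))$ of \eqref{lin} is
holomorphic in $\Sigma_{t_2}$ with values in $H^2(\Om)$. For each compact
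$K\subset\Sigma_{t_2}$,
$$
\sup_{t\in K}\|z(t)\|_{H^2(\Om)}\le C_{K,M}\big(\|f\|_{L^2(\Om)}+\D(z)\big).
$$
\end{lemma}

\begin{proof}
Let $\tau=t_1/2$ and write $z=z^0+z^1$, where $z^0(t)=e^{(t-\tau)L_p}z(\tau)$ and
$$
z^1(t)=(t-\tau)\int_0^1e^{\sigma(t-\tau)L_p}\big(fR(t-\sigma(t-\tau))\big)\,d\sigma .
$$
The function $z^1$ is holomorphic in $\Sigma_\tau$ with values in $L^2$, and is
locally bounded by $C\|f\|_{L^2}$. By Cauchy's inequality and
$L_pz^1=\pa_tz^1-fR$, the same holds in $H^2$. In particular
$\D(z^1)\le C\|f\|_{L^2}$. Then \eqref{obs} gives
$\|z^0(t_2)\|_{L^2}\le C(\|f\|_{L^2}+\D(z))$, and the analyticity of the semigroup
finishes the proof.
\end{proof}

\step{Second Step: uniqueness across simple zeros.}
For a $C^1$ function $g$, let $Z(g)=\{x;\ g(x)=0,\ \nabla g(x)=0\}$.

\begin{lemma}\label{hardy}
Let $g\in C^1(\Omb)$, $\B g=0$ and $Z(g)=\emptyset$. Then
\begin{equation}\label{H}
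\|F\|_{L^2}\le C\|gF\|_{H^1}\quad\mbox{if $F\in L^2(\Om)$ and $gF\in H^1(\Om)$}.
\end{equation}
The constant is uniform on $C^1$-compact sets of such $g$. Moreover, if $g$ is any
$C^1$ function near a point $x_0\in\R^n$ and $x_0\notin Z(g)$, then \eqref{H}
holds for $F$ supported in a small neighborhood of $x_0$.
\end{lemma}

\begin{proof}
Suppose first that $g$ is defined on a closed interval, has a zero there, and
$|g'|\ge c>0$. Since $F\in L^2$, the continuous function $gF$ vanishes at that
zero. Hardy's inequality gives $\|F\|_{L^2}\le2c^{-1}\|(gF)'\|_{L^2}$.

Near an interior zero of $g$, we apply this on parallel segments crossing
$\{g=0\}$ transversally. Near a boundary zero, we first flatten $\pa\Om$. In the
Neumann case the tangential gradient of $g$ is nonzero, and we use segments
parallel to the boundary. In the Dirichlet case we use normal segments starting on
the boundary. The same segments serve for all $C^1$-close functions satisfying the
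boundary condition. Away from the zeros the estimate is trivial, and a finite
covering finishes the proof.
\end{proof}

If $w$ is holomorphic near $T$ with values in a Banach space, we set
\begin{equation}\label{hat}
\widehat w(s)=\sum_{k=0}^\infty\frac{(-1)^ks^{2k}}{(2k)!}\,\pa_t^kw(T).
\end{equation}
Since $\|\pa_t^kw(T)\|\le C^{k+1}k!$, this is an entire function of $s$. It
satisfies $\pa_s^2\widehat w=-\widehat{\pa_tw}$.

\begin{lemma}\label{uniq}
Let $p\in L^\infty(\Om)$ and $f\in L^2(\Om)$. Let $z$ and $R$ be holomorphic in
$\Sigma_{t_2}$ with values in $H^2(\Om)$ and $C^1(\Omb)$ respectively, real for
real $t$, and satisfy \eqref{lin} there. Assume that $Z(g)$, where $g=R(T)$, has
zero $(n-1)$-dimensional Hausdorff measure. If $z(T)=0$ and
$z=\pa_{\nu_A}z=0$ on $(t_2,t_3)\times\Gamma$, then $f=0$ and $z=0$.
\end{lemma}

\begin{proof}
By analyticity, the Cauchy data on $\Gamma$ vanish for all $t\in\Sigma_{t_2}$.
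The assumption on $Z(g)$ implies that $\Om\setminus Z(g)$ is connected, that
$\Gamma\not\subset Z(g)$, and that $g\ne0$ almost everywhere.

Take a small ball $B_0$ centered at a point of $\Gamma\setminus Z(g)$. Extend $z$
and $f$ by zero to $B_0\setminus\Om$, and extend $R$ and the coefficients with
their regularity. Then the differential equation holds in the connected open set
$G=(\Om\setminus Z(g))\cup B_0$, where $|g|+|\nabla g|>0$. The function
$v=\widehat{\pa_tz}$ satisfies
$$
(\pa_s^2+A-p)v=-f\,\widehat{\pa_tR}\quad\mbox{in $\R\times G$},\qquad v(0,\cdot)=fg .
$$
Let $U$ be the largest open subset of $G$ such that $v=0$ in $\R\times U$. It
contains $B_0\setminus\Omb$. Suppose $U\ne G$. Then there are $x_0\in G\setminus U$
and a closed ball, with center $x_1$ and with $x_0$ on its boundary, which is
contained in $U\cup\{x_0\}$. Set
$$
\varphi(s,x)=e^{-\lambda(s^2+|x-x_1|^2)},\qquad X_0=(0,x_0).
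$$
Then $\varphi<\varphi(X_0)$ on $\operatorname{supp}v\setminus\{X_0\}$. Since
$\nabla\varphi(X_0)\ne0$, for a large fixed $\lambda$ we have the local elliptic
Carleman estimate \cite[Chapter VIII]{H1}
$$
\sum_{|\alpha|\le2}\tau^{3-2|\alpha|}\|e^{\tau\varphi}\pa_{s,x}^\alpha w\|_{L^2}^2
\le C\|e^{\tau\varphi}(\pa_s^2+A-p)w\|_{L^2}^2
$$
for large $\tau$ and all $w\in H^2$ supported in a small neighborhood of $X_0$.

Take $w=\chi_1(s)\chi_2(x)v$, where the cut-off functions equal $1$ near $0$ and
$x_0$. Put $Y=e^{\tau\varphi}w$ and $F=e^{\tau\varphi(0,\cdot)}\chi_2f$. On the
support of the commutator terms we have $\varphi\le\varphi_1$ for some constant
$\varphi_1<\varphi(X_0)$. Also $\varphi(s,x)\le\varphi(0,x)-cs^2$ near $X_0$. Hence
\begin{equation}\label{carl}
\tau\|Y\|_{H^1}^2+\tau^{-1}\|Y\|_{H^2}^2
\le C\tau^{-1/2}\|F\|_{L^2}^2+Ce^{2\tau\varphi_1}.
\end{equation}
Since $Y(0,\cdot)=gF$, Lemma \ref{hardy} and the trace inequality give
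$$
\|F\|_{L^2}^2\le C\|Y(0,\cdot)\|_{H^1}^2\le C\|Y\|_{H^1}\|Y\|_{H^2}
\le C\big(\tau\|Y\|_{H^1}^2+\tau^{-1}\|Y\|_{H^2}^2\big).
$$
So the term with $F$ in \eqref{carl} is absorbed for large $\tau$. Letting
$\tau\to\infty$, we get $v=0$ near $X_0$. Analyticity in $s$ then gives
$x_0\in U$, a contradiction.

Thus $v=0$ in $\R\times G$. Therefore $fg=0$ and $\pa_t^kz(T)=0$ for all $k\ge0$,
which proves the lemma.
\end{proof}

\begin{lemma}\label{compact}
Let $p_\ell,q_\ell,b_\ell,f_\ell,z_\ell$, $\ell\in\N$, be as in Lemma
\ref{apriori}, with $f_\ell$ bounded in $L^2(\Om)$ and
$\|z_\ell(T)\|_{L^2}+\D(z_\ell)\to0$. Assume $u_{q_\ell,b_\ell}(T)\to g$ in
$C^1(\Omb)$, where $Z(g)$ has zero $(n-1)$-dimensional measure. Then $f_\ell\to0$
weakly in $L^2(\Om)$, and $\pa_tz_\ell(T)\to0$ in $H^1(\Om)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{apriori}, compact embeddings and Montel's theorem. Every
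subsequence has a further subsequence along which $p_\ell\to p$ weakly$^*$ in
$L^\infty$, $f_\ell\to f$ weakly in $L^2$, and, locally uniformly in
$\Sigma_{t_2}$, $u_{q_\ell,b_\ell}\to R$ in $C^1$ and $z_\ell\to z$ in $H^1$.
Also $z_\ell(t)\to z(t)$ weakly in $H^2$, with locally uniform bounds. The limit
therefore satisfies all the assumptions of Lemma \ref{uniq}, so $f=0$ and $z=0$.
Cauchy's formula gives $\pa_tz_\ell(T)\to0$ in $H^1$.
\end{proof}

\step{Third Step: the exceptional set.}
In the rest of this section we make the assumptions of Theorem \ref{T1} and write
$u=u_{q,b}$ and $g=u(T)$.

We first check that $m(T)<\infty$. Otherwise, by compactness, $g$ vanishes to
infinite order at some $x_0\in\Omb$. So do the functions $\pa_t^ku(T)=L_q^kg$.
The function $\widehat u$ of \eqref{hat} is smooth on $\R\times\Omb$, solves
$(\pa_s^2+A-q)\widehat u=0$ with $\B\widehat u=0$, and vanishes to infinite order
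at $(0,x_0)$. If $x_0\in\pa\Om$, we reflect $\widehat u$ evenly or oddly in
boundary normal coordinates of the metric $(a_{jk})^{-1}$. This gives an $H^2$
solution of an elliptic equation with real Lipschitz principal coefficients and
bounded lower-order coefficients. In both cases, strong unique continuation
\cite[Theorem 17.2.6]{H2} gives $\widehat u=0$. Hence $u=0$ by time analyticity,
contrary to $b\ne0$.

By compactness, $m(T)$ is also bounded on compact subsets of $(0,\infty)$.
With $m=m(T)$, set
$$
H(x,r)=\sum_{|\alpha|\le m}r^{|\alpha|}|\pa^\alpha g(x)|,\qquad x\in\Omb,\ r>0.
$$
Then
\begin{equation}\label{Hprop}
H(x,r)\ge cr^m\quad(r\le1),\qquad H(x,r)\le H(x,kr)\le k^mH(x,r)\quad(k\ge1).
\end{equation}
We call $T$ {\it regular} if
\begin{equation}\label{reg}
\lim_{r\to0}\ \sup_{x\in\Omb}\frac{r^2|\pa_tu(T,x)|}{H(x,r)}=0,
\end{equation}
and we define $\mathcal E$ to be the set of times that are not regular. By
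\eqref{Hprop}, $T$ is regular if $m(T)\le1$.

\begin{lemma}\label{sard}
The set $\mathcal E$ has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Fix a compact interval $J\subset(0,\infty)$ and an integer $\mu\ge1$ with
$m(t)\le\mu$ on $J$. Extend $u$ smoothly to a neighborhood of $J\times\Omb$. For
small $\sigma>0$, let $E_\sigma$ be the set of $t\in J$ such that
\begin{equation}\label{bad}
|u|+|\nabla_xu|+\sigma^{2\mu}\le\sigma|\pa_tu|
\quad\mbox{at $(t,x)$ for some $x\in\Omb$}.
\end{equation}
Suppose $T\in J$ lies in only finitely many of the sets $E_{2^{-i}}$. For small
$r$ choose $\sigma=2^{-i}\in[\sqrt r,2\sqrt r)$. Then
$$
r^2|\pa_tu(T,x)|\le r^{3/2}\big(|g(x)|+|\nabla g(x)|+(4r)^\mu\big)
\le Cr^{1/2}H(x,r),
$$
so $T$ is regular. Thus $\mathcal E\cap J\subset\limsup_iE_{2^{-i}}$.

Fix $\ep>0$ and an integer $K>2\mu/\ep$. Cover $J\times\Omb$ by
$O(\sigma^{-\ep(n+1)})$ cubes $Q$ of side $\sigma^\ep$. Let $P$ be the Taylor
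polynomial of $u$ of degree $K$ at the center of $Q$. Then
$\|u-P\|_{C^1(Q)}\le C\sigma^{\ep K}=o(\sigma^{2\mu})$. Hence, for small $\sigma$,
the points of $Q$ satisfying the inequality in \eqref{bad} lie in
$$
S=\big\{(t,x)\in Q;\ |P|+|\nabla_xP|+\tfrac12\sigma^{2\mu}\le\sigma|\pa_tP|\big\}.
$$
These sets belong to one semialgebraic family, parametrized by $Q$, $\sigma$ and
the coefficients of $P$.

We apply definable choice and $C^1$ cell decomposition to this family
\cite[Chapters 3, 6, 7]{vdD}. They show that the projection of $S$ to the $t$-axis
is a union of at most $C(n,K,\mu)$ points and open intervals with the following
property. On each interval there is a $C^1$ curve $x(t)$ such that $(t,x(t))\in S$,
every coordinate of $x(t)$ is monotone, and either $|x'|\ge1/(2\sigma)$ throughout
or $|x'|\le1/(2\sigma)$ throughout.

In the first case the interval has length at most $2n\sigma$, because the curve
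has length at most $n$. In the second case $\phi(t)=P(t,x(t))$ satisfies
$$
|\phi'|\ge|\pa_tP|-\frac{|\nabla_xP|}{2\sigma}\ge\frac{|\pa_tP|}2
\ge\frac{|\phi|+\sigma^{2\mu}/2}{2\sigma}.
$$
So $\phi$ is monotone. As $|\phi|\le C$, the interval has length at most
$$
2\sigma\int_{-C}^C\frac{d\xi}{|\xi|+\sigma^{2\mu}/2}\le C\sigma\log\frac1\sigma .
$$
Thus, for small $\sigma$, the set $E_\sigma$ is covered by
$C_\ep\sigma^{-\ep(n+1)}$ intervals of length $\sigma^{1/2}$. Summing over
$\sigma=2^{-i}$, we see that $\limsup_iE_{2^{-i}}$ has dimension at most
$2\ep(n+1)$. Since $\ep$ and $J$ are arbitrary, the lemma follows.
\end{proof}

\step{Fourth Step: blow-up limits at a regular time.}
Fix a regular $T$, set $T_1=T-t_3$, and extend $g$ to a function in
$C_0^\infty(\R^n)$. For $x_\ell\in\Omb$ and $r_\ell\to0$, put
\begin{equation}\label{blow}
g_\ell(y)=\frac{g(x_\ell+r_\ell y)}{H(x_\ell,r_\ell)} .
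\end{equation}
We have $\sum_{|\alpha|\le m}|\pa^\alpha g_\ell(0)|=1$, and by \eqref{Hprop} the
derivatives of order greater than $m$ tend to zero uniformly. Along a subsequence,
therefore:
\begin{itemize}
\item $x_\ell\to x_*$, and $g_\ell$ converges in $C^\infty_{\rm loc}$ to a nonzero
polynomial $g_*$;
\item the domains $(\Om-x_\ell)/r_\ell$ converge to a domain $\Pi$, which is $\R^n$
or an open half-space.
\end{itemize}
Let $A_*=\sum a_{jk}(x_*)\pa_j\pa_k$. Since $\pa_t^ku(T)=L_q^kg$, for each $k$ we
have
\begin{equation}\label{tk}
\frac{r_\ell^{2k}\,\pa_t^ku(T,x_\ell+r_\ell y)}{H(x_\ell,r_\ell)}-A_*^kg_*(y)\to0,
\end{equation}
uniformly for bounded $y$ with $x_\ell+r_\ell y\in\Omb$. The ratio
$$
\frac{H(x_\ell+r_\ell y,r_\ell)}{H(x_\ell,r_\ell)}
=\sum_{|\alpha|\le m}|\pa^\alpha g_\ell(y)|
$$
is locally bounded. So \eqref{reg} and \eqref{tk} with $k=1$ give $A_*g_*=0$.
If $\Pi$ is a half-space, $g_*$ also satisfies on $\pa\Pi$ the boundary condition
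with coefficients frozen at $x_*$.

We draw three consequences. First, let $\omega(r)$ be the supremum of
$r^2|\pa_tu(T-s,x')|/H(x,r)$ over $x,x'\in\Omb$ with $|x-x'|\le r$ and
$0\le s\le\min\{r^2,T_1\}$. Then
\begin{equation}\label{omega}
\lim_{r\to0}\omega(r)=0,\qquad\omega(r)\le C(1+r^2)\quad\mbox{for all $r>0$}.
\end{equation}
Indeed, Taylor's formula gives
$$
r^2|\pa_tu(T-s,x')|\le\sum_{k=1}^mr^{2k}|\pa_t^ku(T,x')|+Cr^{2m+2}.
$$
By \eqref{Hprop}, \eqref{tk} and $A_*g_*=0$, the right-hand side is $o(H(x,r))$
along a subsequence of any sequence with $r\to0$. This proves the limit, and the
bound then follows from \eqref{Hprop}.

Second,
\begin{equation}\label{sing}
\mbox{$Z(g)\cap\Omb$ has zero $(n-1)$-dimensional measure}.
\end{equation}
Here we argue as for solutions of elliptic equations \cite{HS}. Let $x_*\in\Omb$
be a zero of exact order $d\ge2$. Taking $x_\ell=x_*$, we see that $A_*$
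annihilates the leading Taylor polynomial of $g$ at $x_*$. So for some $\alpha$
with $|\alpha|=d-2$, the Hessian of $\pa^\alpha g$ at $x_*$ is nonzero and has zero
trace with respect to $(a_{jk}(x_*))$. Its rank is thus at least two, and in
particular $n\ge2$. The zeros of order $d$ satisfy $\nabla\pa^\alpha g=0$, so near
$x_*$ they lie in a submanifold of codimension two. This proves \eqref{sing}.

Third, we have a Liouville property.

\begin{lemma}\label{liou}
Let $F\in C(\overline\Pi)$ satisfy $|F(y)|\le C(1+|y|)^\gamma$ with $0<\gamma<1$.
If $Fg_*$ is a polynomial on $\Pi$, then $F$ is constant.
\end{lemma}

\begin{proof}
After an affine change of variables, $g_*$ is harmonic and $\Pi$ is $\R^n$ or
$\{y_n>0\}$. In the second case $g_*$ is even or odd in $y_n$.

We recall an observation of Brelot and Choquet \cite{BC}. If $P=P_1P_2\ne0$ is a
homogeneous harmonic polynomial and $P_1\ge0$ on $\R^n$, then $P_1$ is constant.
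Otherwise $P$ would be orthogonal on the unit sphere to the polynomial $P_2$ of
lower degree, although $PP_2=P_1P_2^2\ge0$.

We may assume $F\not\equiv0$. Write $F=P/G$ with coprime real polynomials, where
$G$ divides $g_*$. By continuity $FG=P$ on $\overline\Pi$. So the zeros of $G$ in
$\overline\Pi$ are common zeros of $P$ and $G$. They form a set of dimension at
most $n-2$, which is empty if $n=1$. This set does not disconnect $\Pi$, so we may
assume $G\ge0$ on $\Pi$. The homogeneous part $G^\circ$ of highest degree is then
nonnegative on $\Pi$. It divides the corresponding part of $g_*$, which is
harmonic.

Suppose $\deg G$ is odd. Then $\Pi$ is the half-space and $y_nG^\circ\ge0$ on
$\R^n$. Hence $G^\circ=y_nP_1$ with $P_1\ge0$, and $P_1$ is constant. Thus $G$ is a
multiple of $y_n+c$. Here $c>0$, since $G$ cannot vanish on a hyperplane in
$\overline\Pi$. By the reflection principle, $g_*$ is odd with respect to
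$y_n=-c$. Together with its parity in $y_n$, this makes $g_*$ periodic in $y_n$.
Being a polynomial, $g_*$ is independent of $y_n$, and so $g_*=0$. This is a
contradiction.

Thus $\deg G$ is even. Then $G^\circ\ge0$ on $\R^n$, so $G$ is constant. Therefore
$F$ is a polynomial of sublinear growth, that is, a constant.
\end{proof}

\step{Fifth Step: a H\"older estimate for $f$.}
Let $\|p\|_{C^{m+\gamma}}\le M$ and $f\in C^\gamma(\Omb)$, and let $z$ solve
\eqref{lin} with $R=u$. We denote the H\"older seminorm by $[\,\cdot\,]_\gamma$ and
prove
\begin{equation}\label{schauder}
[f]_\gamma\le C\mathcal N,\qquad
\mathcal N:=\|f\|_{L^\infty(\Om)}+\|z(T)\|_{C^{m+2+\gamma}(\Omb)}+\D(z),
\end{equation}
with $C$ independent of $p$, $f$ and $z$.

For $0<s\le T_1$, $|\alpha|\le m+1$ and $x\in\Omb$ we have
\begin{equation}\label{kernel}
|\pa^\alpha e^{sL_p}w(x)|\le Cs^{-|\alpha|/2}\sup_{x'\in\Om}|w(x')|e^{-|x-x'|/\sqrt s}.
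\end{equation}
Indeed, the Gaussian bound controls $e^{s'L_p}w$ by this supremum on the cylinder
$(s/2,s]\times(\Om\cap B(x,\sqrt s))$. We then apply the local Schauder estimates
\cite[Chapter IV, \S10]{LSU} after rescaling by $\sqrt s$.

Fix $x_0\in\Omb$ and put $\widetilde f=f-f(x_0)$. We have
$fg=\pa_tz(T)-L_pz(T)$. Duhamel's formula for $\pa_tz$ on $(t_3,T)$ gives
\begin{equation}\label{decomp}
\widetilde fg=\int_0^{T_1}V_s\,ds+\Phi,\qquad
V_s=e^{sL_p}\big(\widetilde f\,\pa_tu(T-s)\big),
\end{equation}
where
$$
\Phi=e^{T_1L_p}\pa_tz(t_3)-L_pz(T)
+f(x_0)\Big(\int_0^{T_1}e^{sL_p}\pa_tu(T-s)\,ds-g\Big).
$$
The last integral is the value at time $T$ of the solution with the fixed smooth
source $\pa_tu$ and zero data at $t_3$. So Lemma \ref{apriori} and the Schauder
estimates away from the initial time give
\begin{equation}\label{Phi}
\|\Phi\|_{C^{m+\gamma}(\Omb)}\le C\mathcal N .
\end{equation}

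Next we estimate $V_s$. Put
$\widetilde\omega(\rho)=\sup_{k\ge1}k^me^{-k}\omega(k\rho)$. By \eqref{omega}, this
function is bounded on bounded intervals and tends to zero as $\rho\to0$. Let
$\rho\ge\sqrt s$, $K\ge1$ and $|x-x_0|\le K\rho$. For $x'\in\Om$ set
$k=\max\{1,|x'-x_0|/\rho\}$. Then $e^{-|x-x'|/\sqrt s}\le e^{K+1-k}$, and by
\eqref{Hprop},
$$
|\widetilde f(x')\pa_tu(T-s,x')|
\le[f]_\gamma(k\rho)^{\gamma-2}\omega(k\rho)\,k^mH(x_0,\rho).
$$
Hence \eqref{kernel} yields
\begin{equation}\label{Vs}
|\pa^\alpha V_s(x)|\le
C_K[f]_\gamma\,s^{-|\alpha|/2}\rho^{\gamma-2}\,\widetilde\omega(\rho)H(x_0,\rho).
\end{equation}

For small $r>0$, split the integral in \eqref{decomp} into
$J_1=\int_0^{r^2}V_s\,ds$ and $J_2=\int_{r^2}^{T_1}V_s\,ds$. Apply \eqref{Vs} with
$\rho=r$ to $J_1$. Apply it with $\rho=\sqrt s$ to $J_2$, using
$H(x_0,\rho)\le(\rho/r)^mH(x_0,r)$. On $\Om\cap B(x_0,Kr)$ we obtain
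\begin{equation}\label{J}
|J_1|+r^{m+1}|\nabla^{m+1}J_2|\le C_K[f]_\gamma\,r^\gamma H(x_0,r)\,\ep(r),
\end{equation}
where
$$
\ep(r)=\widetilde\omega(r)+\int_r^{\sqrt{T_1}}\Big(\frac r\rho\Big)^{1-\gamma}
\widetilde\omega(\rho)\,\frac{d\rho}\rho\longrightarrow0\quad\mbox{as $r\to0$}.
$$

Now suppose that \eqref{schauder} is false. Then there are $p_\ell,f_\ell,z_\ell$
with $[f_\ell]_\gamma=1$ and $\mathcal N_\ell\to0$. Choose distinct
$x_\ell,x_\ell'\in\Omb$ such that
$$
|f_\ell(x_\ell')-f_\ell(x_\ell)|\ge\tfrac12r_\ell^\gamma,\qquad r_\ell=|x_\ell'-x_\ell|.
$$
Since $\|f_\ell\|_{L^\infty}\to0$, we have $r_\ell\to0$. Extend
$$
F_\ell(y)=r_\ell^{-\gamma}\big(f_\ell(x_\ell+r_\ell y)-f_\ell(x_\ell)\big)
$$
to $\R^n$ with the same H\"older seminorm. Along a subsequence, the limits $g_*$
and $\Pi$ of the Fourth Step exist, and $F_\ell\to F$ locally uniformly. We have
$|F(y)|\le|y|^\gamma$ and $0\in\overline\Pi$, and $|F|\ge1/2$ at some point of
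$\overline\Pi$. So $F$ is not constant on $\overline\Pi$.

Take $x_0=x_\ell$, $r=r_\ell$ and $x=x_\ell+r_\ell y$ in \eqref{decomp}, and divide
by $r_\ell^\gamma H(x_\ell,r_\ell)$. The left-hand side becomes $F_\ell g_\ell$,
with $g_\ell$ as in \eqref{blow}. On a fixed closed ball in $\Pi$, the terms on the
right behave as follows.
\begin{itemize}
\item The term with $J_1$ tends to zero uniformly, by \eqref{J}.
\item The derivatives of order $m+1$ of the term with $J_2$ tend to zero uniformly,
by \eqref{J}.
\item The derivatives of order $m$ of the term with $\Phi$ have H\"older seminorm
at most $C\mathcal N_\ell r_\ell^m/H(x_\ell,r_\ell)\le C\mathcal N_\ell$, by
\eqref{Phi} and \eqref{Hprop}.
\end{itemize}
By Taylor's formula, the uniform distance on this ball from $F_\ell g_\ell$ to the
polynomials of degree at most $m$ tends to zero. Thus $Fg_*$ is a polynomial on
each such ball, and hence on $\Pi$. This contradicts Lemma \ref{liou}, and
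\eqref{schauder} is proved.

\step{Sixth Step: completion of the proof.}
Suppose that \eqref{main} fails for every $C$. Dividing by
$\|p_\ell-q\|_{C^\gamma}$, we obtain solutions $(z_\ell,f_\ell)$ of \eqref{lin},
with $p=p_\ell$ and $R=u$, such that
$$
\|f_\ell\|_{C^\gamma}=1,\qquad\|z_\ell(T)\|_{C^{m+2+\gamma}}+\D(z_\ell)\to0 .
$$
By \eqref{sing} and Lemma \ref{compact}, $f_\ell\to0$ weakly in $L^2(\Om)$. By the
Ascoli--Arzel\`a theorem, $f_\ell\to0$ uniformly. Then \eqref{schauder} gives
$\|f_\ell\|_{C^\gamma}\to0$, a contradiction. Together with Lemma \ref{sard}, this
proves Theorem \ref{T1}.\hfill$\blacksquare$

\section{Proof of Theorem \ref{T2}}

Let $f=q-p$, $g=u_{q,b}(T)$ and
$$
\mathcal N=\|z(T)\|_{L^2}+\|L_pz(T)\|_{H^m}+\D(z).
$$
The admissible functions $g$ are bounded in $C^{3/2}(\Omb)$. Their closure in
$C^1(\Omb)$ is compact, and its elements satisfy the boundary condition and the
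lower bound \eqref{simple}. We use Lemma \ref{hardy} if $m=1$, and $|g|\ge\delta$
if $m=0$. In both cases,
\begin{equation}\label{div}
\|f\|_{L^2}\le C\|fg\|_{H^m}\le C\big(\|\pa_tz(T)\|_{H^1}+\mathcal N\big).
\end{equation}

We claim that $\|f\|_{L^2}\le C\mathcal N$. Otherwise, after normalization, there
are solutions of \eqref{lin} with $\|f_\ell\|_{L^2}=1$ and $\mathcal N_\ell\to0$,
for which $u_{q_\ell,b_\ell}(T)$ converges in $C^1(\Omb)$. Lemma \ref{compact}
gives $\pa_tz_\ell(T)\to0$ in $H^1(\Om)$, contradicting \eqref{div}. This proves
\eqref{unif} for $\gamma=0$.

Let $m=0$ and $0<\gamma\le1$. The claim, Lemma \ref{apriori} and Cauchy's
inequality give $\|\pa_tz(T)\|_{H^2}\le C\mathcal N$. The functions $1/g$ are
bounded in $C^1(\Omb)$, so they are uniformly bounded multipliers of
$H^\gamma(\Om)$. Now \eqref{unif} follows from $f=(\pa_tz(T)-L_pz(T))/g$.

Finally let $b\ge b_0$. By comparison, $g\ge e^{-MT}u_{0,b_0}(T)$. The strong
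maximum principle and Hopf's lemma give $g\ge c$ in the Neumann case and
$g\ge c\operatorname{dist}(\cdot,\pa\Om)$ in the Dirichlet case, with $c>0$
independent of $q$ and $b$. In the latter case $|\nabla g|\ge c$ on $\pa\Om$. The
bound in $C^{3/2}(\Omb)$ then gives $|\nabla g|\ge c/2$ in a fixed neighborhood of
$\pa\Om$. This proves \eqref{simple}.\hfill$\blacksquare$

\section{Proof of Theorem \ref{T3}}

\noindent{\bf First Step: linearization.}
Write $u=u_{q,b}$ and $g=u(T)$. For $f\in C_0^\infty(\Om)$, let $w$ solve
$$
\pa_tw=L_qw+fu,\qquad w(0)=0,
$$
and put $W_j=\pa_t^jw(T)$. As $\ep\to0$, the quotient $(u_{q-\ep f,b}-u)/\ep$
converges to $w$ in $C^\infty$ on compact subsets of $(0,\infty)\times\Omb$. So if
\eqref{main} holds for $a=b$ with the norm of $C^s$ on the right-hand side, then
\begin{equation}\label{linest}
[f]_\gamma\le C\big(\|W_0\|_{C^s}+\D(w)\big)\quad\mbox{for all $f\in C_0^\infty(\Om)$}.
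\end{equation}
We have $\|w(t)\|_{L^2}\le C\|f\|_{L^\infty}$ for $t\le T$. The decomposition in
the proof of Lemma \ref{apriori}, used in $L^r(\Om)$ with large $r$, therefore gives
\begin{equation}\label{low}
\|W_j\|_{C^{1+\gamma}}+\D(w)\le C_j\|f\|_{L^\infty}.
\end{equation}
Moreover,
\begin{equation}\label{rec}
(A-q)W_j=W_{j+1}-f\,L_q^jg,\qquad\B W_j=0 .
\end{equation}

\step{Second Step: proof of (i).}
Let $g$ vanish to order $m$ at $x_0\in\Omb$; if $m=0$, any point will do. For small
$r$, choose balls $B(x_r,r)\subset\Om$ with $|x_r-x_0|\le Cr$. Take
$f(x)=r^\gamma F((x-x_r)/r)$ with a fixed nonzero $F\in C_0^\infty(B(0,1))$. Then
$[f]_\gamma\ge c>0$, while $\|f\|_{L^\infty}\to0$ as $r\to0$.

For $2j\le m$, the function $L_q^jg$ vanishes at $x_0$ to order at least $m-2j$.
Hence
$$
\|fL_q^jg\|_{C^{m-2j+\gamma'}}\le Cr^{\gamma-\gamma'} .
$$
By \eqref{low}, $\|W_j\|_{C^{m+2-2j+\gamma'}}\to0$ for $j=\lfloor m/2\rfloor+1$.
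By \eqref{rec}, the elliptic Schauder estimate and downward induction, the same
holds for all smaller $j\ge0$. Also $\D(w)\to0$. Thus \eqref{linest} fails for
$s=m+2+\gamma'$.

\step{Third Step: proof of (ii).}
Assume $0\in\Om$ and write $x=(x_1,x')$. Choose $g^*\in C^\infty(\Omb)$ which equals
$x_1^2+|x'|^4$ near $0$, equals $1$ near $\pa\Om$, and is positive except at $0$.

Let $X$ be the space of finite linear combinations of Neumann eigenfunctions. Each
element of $X$ is a final state $u_{0,b}(T)$. Every smooth function that is constant
near $\pa\Om$ is a limit in $C^\infty(\Omb)$ of elements of $X$. In particular, the
linear map from $X$ to the $4$-jets at $0$ has dense range, and so it is onto.
Hence there is $g\in X$ with the same $4$-jet at $0$ as $g^*$, and so close to $g^*$
in $C^2(\Omb)$ that $m(T)=2$.

Let $e_2$ be the second coordinate vector and $r=\sigma^2$. As $\sigma\to0$,
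\begin{equation}\label{valley}
r^{-2}g(\sigma e_2+ry)\to1+y_1^2\quad\mbox{in $C^\infty_{\rm loc}(\R^n)$}.
\end{equation}
The operator $-\pa_1^2-2/(1+y_1^2)$ in $L^2(\R)$ has a negative eigenvalue $-k^2$,
with an eigenfunction $\Psi$ in the Schwartz class. So $W=\Psi(y_1)\cos ky_2$ solves
$\Delta W+2W/(1+y_1^2)=0$. Let $\chi\in C_0^\infty(\R^n)$ equal $1$ near $0$. For
large $K$, set
$$
F(y)=\frac{\chi(y/K)W(y)}{1+y_1^2},\qquad
f(x)=r^\gamma F\Big(\frac{x-\sigma e_2}r\Big).
$$
Then $[f]_\gamma\ge c>0$ for small $\sigma$, with $c$ independent of $K$. By
\eqref{rec},
$$
\Delta^2W_0=W_2-\Delta(fg)-f\Delta g,\qquad\pa_\nu W_0=\pa_\nu\Delta W_0=0 .
$$
The Schauder estimate, \eqref{low} and \eqref{valley} give
$$
\limsup_{\sigma\to0}\big(\|W_0\|_{C^{4+\gamma}}+\D(w)\big)
\le C\big[\Delta((1+y_1^2)F)+2F\big]_\gamma\le\frac CK .
$$
Since $K$ is arbitrary, \eqref{linest} fails for $s=4+\gamma$.

\step{Fourth Step: a local construction for (iii).}
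Let $J(|x|)$ be the smooth radial solution of $\Delta J+J=0$ with $J(0)=1$. It
oscillates, so we can choose $0<r_1<r_2$ with $J'(r_1)=J'(r_2)=0$. Set
$\Om=B(0,r_2)$, $Q=(0,T)\times\Om$ and
$$
g_0=1-\frac{J(|x|)}{J(r_1)},\qquad u_0=1-e^{T-t}(1-g_0).
$$
Then $\Delta g_0=1-g_0$, and $u_0$ solves the heat equation with the Neumann
condition. Near the sphere $|x|=r_1$, the function $g_0$ is comparable to
$(|x|-r_1)^2$.

Let $\theta$ be the polar angle in the plane $(x_1,x_2)$, so that
$\pa_\theta=x_1\pa_2-x_2\pa_1$. Let $\mathcal C$ be a circle of the form
$\{|x|=r_1,\ (x_3,\dots,x_n)=\xi\}$ with $|\xi|<r_1$.

\begin{lemma}\label{local}
Let $U\subset\Om$ be an open neighborhood of $\mathcal C$, $N\in\N$ and $\ep>0$.
There are $\varrho,\vartheta,p,q\in C^\infty(\Omb)$ and
$u,\widetilde u\in C^\infty(\overline Q)$ with the following properties. The
functions
$$
\varrho-1,\quad\vartheta,\quad p,\quad q,\quad u-u_0,\quad\widetilde u-u_0
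$$
vanish for $x$ outside a compact subset of $U$, and their $C^N$ norms are less than
$\ep$. Moreover $p\ne q$ and $\widetilde u(T)=u(T)$, and with
$A=\varrho\Delta+\vartheta\pa_\theta^2$,
$$
(\pa_t-A+q)u=0,\qquad
\|(\pa_t-A+p)\widetilde u\|_{C^N(\overline Q)}\le\|p-q\|_{L^2(\Om)}^N .
$$
\end{lemma}

\begin{proof}
{\it The final state.}
Let $\delta(x)=\operatorname{dist}(x,\mathcal C)$. Choose $d>0$ so small that
$D'=\{\delta\le2d\}$ lies in $U$ and avoids $\{x_1=x_2=0\}$, and
$0\le g_0\le1/4$ on $D'$. Let $D=\{\delta<d\}$. Take a smooth function
$\chi=\chi(\delta)$ with values in $[0,1]$, equal to $1$ on $D$ and supported in the
interior of $D'$. For small $\eta,c>0$, set
$$
g=g_0+\chi\cdot(\eta\delta^2+c),\qquad h=1-g,\qquad V=\frac{\Delta g}{gh}\ \mbox{ in $D$}.
$$
On $D'$ we have $1/2\le h\le1$ and $1/2\le\Delta g\le2$. Hence $1/(2g)\le V\le4/g$
in $D$.

For a large integer $k$, let $\lambda(c)$ be the lowest Dirichlet eigenvalue of
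$-\Delta-V$ in $D$ on the functions $\phi=\phi_0\cos k\theta$ with
$\pa_\theta\phi_0=0$. Such functions satisfy
\begin{equation}\label{ang}
\|\nabla\phi\|_{L^2}\ge kr_2^{-1}\|\phi\|_{L^2}.
\end{equation}
Since $V\le4/c$, we get $\lambda(c)>0$ for $c=5r_2^2k^{-2}$.

Now take $c=\eta k^{-2}$. In the half-spaces $\theta=\mathrm{const}$, use
orthonormal coordinates $y\in\R^{n-1}$ centered on $\mathcal C$, with the $y_1$-axis
normal to the sphere. For $|y|\le1/k$ and large $k$, we have
$g\le C(y_1^2+\eta k^{-2})$. Test with $\Phi(ky)\cos k\theta$, where
$\Phi\in C_0^\infty(\{|y|<1\})$ and $\Phi(0)\ne0$. This gives
$$
\lambda(\eta k^{-2})\le k^2\big(C-C^{-1}\eta^{-1/2}\big),
$$
with $C$ independent of $\eta$ and $k$. Fix $\eta$ so small that the right-hand side
is negative, and also small in terms of $d$, $N$ and $\ep$. From now on, constants
may depend on $\eta$ but not on $k$.

By continuity there is $c\in[\eta k^{-2},5r_2^2k^{-2}]$ with $\lambda(c)=0$. We fix
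this $c$ and obtain $\phi\in H_0^1(D)$ with
$$
\Delta\phi+V\phi=0,\qquad\pa_\theta^2\phi=-k^2\phi,\qquad\|\phi\|_{L^2(D)}=1 .
$$

{\it Concentration on the circle.}
Let $\zeta=\zeta(\delta)$ be a smooth function vanishing near $\mathcal C$. On its
support, $V$ and its derivatives are bounded independently of $k$. By \eqref{ang},
$$
\frac{k^2}{r_2^2}\|\zeta\phi\|_{L^2}^2\le\|\nabla(\zeta\phi)\|_{L^2}^2
=\int_D(V\zeta^2+|\nabla\zeta|^2)\phi^2\,dx
\le C\|\phi\|^2_{L^2(D\cap\operatorname{supp}\zeta)} .
$$
Iterating with nested cut-off functions, we find that $\phi$ is $O(k^{-\infty})$ in
$L^2$ outside any fixed neighborhood of $\mathcal C$. Here $O(k^{-\infty})$ means
$O(k^{-i})$ for every $i$. By interior elliptic estimates, all derivatives of $\phi$
are $O(k^{-\infty})$ on compact subsets of $D\setminus\mathcal C$. Since
$g\ge\eta k^{-2}$ in $D$, each derivative of $1/g$ and of $\phi$ is bounded by a
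power of $k$ on compact subsets of $D$.

Let $\chi_0=\chi_0(\delta)$ be smooth, equal to $1$ for $\delta\le d/3$ and to $0$
for $\delta\ge2d/3$. Put
$$
\psi=k^{-K}\chi_0\phi,\qquad\vartheta=-\frac{(1+h)\psi^2}{k^2gh},
$$
and extend $\psi$, $\psi/g$ and $\vartheta$ by zero outside $D$. We fix $K$ so large
that these three functions tend to zero in $C^{N+2}$ as $k\to\infty$.

{\it The coefficients.}
With $A=\varrho\Delta+\vartheta\pa_\theta^2$, define $\varrho$ and $q$ on $D'$ by
\begin{equation}\label{system}
(A-q)(1+\psi)=0,\qquad(A-q+1)(h+\psi)=0 .
\end{equation}
At each point this is a linear system for $(\varrho,q)$. Its determinant
$$
(1+\psi)\Delta(h+\psi)-(h+\psi)\Delta\psi=-\Delta g+o(1)
$$
stays away from zero. For $\psi=0$ and $g=g_0$ the solution is $(1,0)$. So
$(\varrho,q)$ extends smoothly by $(1,0)$ outside $D'$, and it is as close to $(1,0)$
in $C^N$ as we wish for small $\eta$ and large $k$. Set
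$$
u=1+\psi-e^{T-t}(h+\psi),\qquad
\widetilde u=1-\psi-e^{T-t}(h-\psi),\qquad p=q+\frac{2\psi}g .
$$
Then $u(T)=\widetilde u(T)=g$, and $(\pa_t-A+q)u=0$ by \eqref{system}. The assertions
on supports and smallness also hold.

{\it The error.}
In $\{\delta<d/3\}$ we have $\Delta\psi=-V\psi$ and $\pa_\theta^2\psi=-k^2\psi$,
while $\pa_\theta h=0$. With the choice $\varrho=(h+\psi^2)/\Delta g$, these
identities give
\begin{equation}\label{core}
Ah=-h-\psi^2,\qquad
A\psi=-\frac{(h+\psi^2)\psi}{gh}+\frac{(1+h)\psi^3}{gh}=\frac{\psi^3-\psi}g .
\end{equation}
Substitution shows that \eqref{core} implies \eqref{system} with
$q=(\psi^2-\psi)/g$. By uniqueness, these are our $\varrho$ and $q$ in this region.
The identities \eqref{core} are invariant under $\psi\mapsto-\psi$, and
$p=(\psi^2+\psi)/g$. Hence
$$
(\pa_t-A+p)\widetilde u=0\quad\mbox{for $\delta<d/3$}.
$$
For $\delta\ge d/3$, the function
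$$
(\pa_t-A+p)\widetilde u=(\pa_t-A+p)(\widetilde u-u)+(p-q)u
$$
is $O(k^{-\infty})$ in $C^N$, because all derivatives of $\psi$ and $\psi/g$ are
$O(k^{-\infty})$ there. On the other hand,
$\|p-q\|_{L^2}\ge2\|\psi\|_{L^2}\ge k^{-K}$ for large $k$. Taking $k$ large finishes
the proof.
\end{proof}

\step{Fifth Step: proof of (iii).}
Since $n\ge3$, we can choose circles $\mathcal C_j$, $j\ge2$, as above, with pairwise
disjoint neighborhoods $U_j$ contained in a fixed compact subset of $\Om$. Apply Lemma
\ref{local} in $U_j$ with $N=j$ and $\ep=2^{-j}\ep_0$, and mark the resulting
functions by the superscript $(j)$. Set
\begin{gather*}
\varrho=1+\sum_j(\varrho^{(j)}-1),\qquad\vartheta=\sum_j\vartheta^{(j)},\\
q=\sum_jq^{(j)},\qquad u=u_0+\sum_j(u^{(j)}-u_0).
\end{gather*}
These series converge in $C^\infty$. For small $\ep_0$, the operator
$A=\varrho\Delta+\vartheta\pa_\theta^2$ is elliptic and of the form considered in
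Section 1. It equals $\Delta$ near $\pa\Om$.

Since the supports are disjoint, $(\pa_t-A+q)u=0$ holds for the partial sums, and
hence in the limit. Thus $u=u_{q,b}$ with $b=u(0)$. The function $u(T)$ is close to
$g_0$ in $C^2$, and $g_0+\Delta g_0=1$. So $m(T)\le2$.

Put
$$
p_j=q+p^{(j)}-q^{(j)},\qquad v_j=u+\widetilde u^{(j)}-u^{(j)},\qquad a_j=v_j(0).
$$
Then $p_j\ne q$ and $(p_j,a_j)\to(q,b)$ in $C^\infty$. Also $v_j=u$ at $t=T$ and near
$\pa\Om$. The error $E_j=(\pa_t-A+p_j)v_j$ is supported in $[0,T]\times U_j$ and
satisfies $\|E_j\|_{C^j}\le\|p_j-q\|_{L^2}^j$.

The difference $v_j-u_{p_j,a_j}$ solves the Neumann problem with source $E_j$ and zero
initial value. All compatibility conditions hold, because $E_j$ vanishes near
$\pa\Om$. Since the $p_j$ are bounded in $C^\infty$, the Schauder estimates give, for
each $N$ and all large $j$,
$$
\|v_j-u_{p_j,a_j}\|_{C^N(\overline Q)}\le C_N\|p_j-q\|_{L^2}^j .
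$$
As $z_j=u_{p_j,a_j}-v_j$ at $t=T$ and near $\pa\Om$, this proves (iii).
\hfill$\blacksquare$

\section{Concluding remarks}

{\bf 5.1.} The stability is governed by the zeros of the final state.
\begin{enumerate}
\item If there are no zeros, or only simple zeros, Lipschitz stability holds at that
time, uniformly under \eqref{simple}.
\item If there are zeros of higher order, Lipschitz stability holds under the
condition \eqref{reg}, with the optimal additional loss of $m$ derivatives. For every
nonzero initial value, \eqref{reg} fails only on a set of times of Hausdorff dimension
zero.
\item Without \eqref{reg}, zeros of order two can already destroy every H\"older
estimate.
\end{enumerate}
Theorems \ref{T1} and \ref{T2} apply equally when the spatial data are taken at an
intermediate time of the observation, since the later lateral data can be discarded.

\medskip
{\bf 5.2.} Some questions remain open. Our constants come from compactness arguments
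and are not explicit. The example in Theorem \ref{T3}(iii) needs $n\ge3$ and uses
coefficients that are not analytic. We have not decided whether a Lipschitz estimate
with some finite loss of derivatives holds at every time when $n\le2$, or when the
boundary, $A$ and $q$ are analytic. Finally, our arguments use analyticity at the time
of the spatial data, so they do not apply to the problem with data at $t=0$, which is
also studied in \cite{IY2,IY3}.

\end{document}
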